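\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=28mm,top=26mm,bottom=25mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\dot H^1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of resonance and non-resonance\\ for a plasmonic shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cloaking by anomalous localized resonance is modeled by the planar equation
  $\nabla\cdot((A+i\eta)\nabla u)=f$, with $A=-1$ in a shell and $A=1$
  elsewhere. For a shell with circular outer boundary, Kohn, Lu, Schweizer and
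  Weinstein proved that nearby sources can make the dissipated energy blow up
  as $\eta\to0$, whatever the shape of the core. They also proved that distant
  sources cannot do so if the core is a slightly eccentric disk. We give short
  proofs of both theorems. The first follows by testing the equation with one
  plasmon wave. The second rests on the fact that a difference of two plasmon
  waves solves the lossless problem exactly. No variational principle,
  splitting into low and high frequencies, or solution formula for the lossy
  problem is needed.

  \medskip
  {\bf MSC:} 35Q60, 35J15

  \medskip
  {\bf Keywords:} anomalous localized resonance, plasmon waves,
  sign-changing coefficients
\end{abstract}

\section{Introduction}

A shell of negative permittivity can hide a nearby source, because it responds
with fields that grow without bound as its loss tends to zero
\cite{NMM,MN,ACKLM}. We study this response in the model of Kohn, Lu,
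Schweizer and Weinstein \cite{KLSW},
\begin{equation}\label{eq:pde}
  \nabla\cdot(a_\eta\nabla u_\eta)=f \quad\text{in }\R^2,
  \qquad a_\eta=A+i\eta,\qquad \eta>0 .
\end{equation}
The geometry consists of a radius $R>1$, a measurable \emph{core}
$\Sigma\subset B_1$, and the \emph{shell} $S=B_R\setminus\Sigma$. The
coefficient $A$ equals $-1$ in $S$ and $+1$ elsewhere. The source lies on a
circle of radius $q>R$ and has a real density with mean zero:
\begin{equation}\label{eq:source}
  f=F\,\mathcal H^1\lfloor\del B_q,\qquad
  F=\sum_{k\ne0}F_k\,e^{ik\theta}\in L^2(\del B_q;\R).
\end{equation}
The quantity of interest is the dissipated energy
\[
  E_\eta=\frac\eta2\int_{\R^2}|\nabla u_\eta|^2 .
\]

\begin{definition}[Resonance]
  The pair $(\Sigma,f)$ is \emph{resonant} if $E_\eta$ is unbounded as
  $\eta\to0$, and \emph{non-resonant} if it stays bounded.
\end{definition}

\noindent\textbf{Question:} \textit{For which source radii $q$ can resonance
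  occur?}
\medskip

The answer given in \cite{KLSW} involves the radius $R^*=R^{3/2}$ and consists
of four results (we use the numbering of the arXiv version).
\begin{enumerate}
\item[(i)] Without a core, every $F\neq0$ is resonant
  \cite[Proposition 3.2]{KLSW}.
\item[(ii)] For any core with $C^2$ boundary and any $q<R^*$, every $F$ whose
  Fourier coefficients decay slowly enough is resonant
  \cite[Theorem 3.4]{KLSW}.
\item[(iii)] For $\Sigma=B_1$ the radius $R^*$ is critical: no $F$ is resonant
  when $q>R^*$ \cite[Proposition 4.1]{KLSW}.
\item[(iv)] For $q>R^3$ there are $\eps_0,\eps_1>0$ with the following
  property. If $\Sigma=B_\rho(z_0)$ satisfies $0\in\Sigma\subset B_1$,
  $|z_0|<\eps_0$ and $1-\eps_1<\rho<1$, then no $F$ with $\sum|F_k|<\infty$ is
  resonant \cite[Theorem 5.3]{KLSW}.
\end{enumerate}
We prove all four. Results (i) and (ii) are Proposition~\ref{prop:nocore} and
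Theorem~\ref{thm:res}, with no regularity required of the core. Results (iii)
and (iv) both follow from Theorem~\ref{thm:nonres}, which says that
\[
  E_\eta\to0\quad\text{for every $F$,}\qquad\text{provided}\quad
  q^2(\rho-|z_0|)>R^3 .
\]
In particular, (iv) holds with $R^*$ in place of $R^3$ and without the
summability assumption.

We know of three earlier approaches to results of this kind. The proofs in
\cite{KLSW} use a primal and a dual variational principle. For (iv), the trial
functions are built by expanding about both centers, computing interaction
coefficients by residues, splitting the error at an $\eta$-dependent frequency,
and correcting its two parts separately.

The second approach is to solve the lossy problem explicitly. For concentric
disks this is done by separation of variables \cite{NMM,MN,ACKLM}. Yu and Lim
\cite{YL} transfer the concentric result to eccentric disks by a M\"obius map,
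for point multipoles and with loss in the shell only. They obtain the exact
critical region, which we do not, and the improvement from $R^3$ to $R^*$ is
what their work leads one to expect. This route takes the whole concentric
analysis as input, and it does not give (ii).

The third approach is due to Nguyen \cite{Ng}, who treats a much wider class of
media in a bounded domain, again with loss in the shell only. He combines
reflections with a three spheres inequality to prove blow-up, and with a
technique for removing singularities to prove boundedness.

Our argument needs only the basic energy estimate and inversion in a circle.
Resonance follows from one application of the Cauchy--Schwarz inequality. For
non-resonance we estimate the response to each Fourier mode twice. The energy
estimate gives a bound of order $1/\eta$. An exact lossless solution gives a
bound independent of $\eta$. The geometric mean of the two bounds has order
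$\eta^{-1/2}$, as required, and it can be summed over the modes. Since the
harmonics about $z_0$ never appear, the eccentric core costs no more than the
concentric one.

Several ingredients are borrowed. The test function and the choice
$R^{-k}\approx\eta$ in Section~\ref{sec:res} are those of \cite{KLSW}.
Subtracting the free potential is standard; see \cite{ACKLM}. Building lossless
solutions by reflection is the method of images, used for such media in
\cite{NMM,Ng}. The comparison in Lemma~\ref{lem:energy}(2) appears in
\cite[Section 2]{NN}, where an arithmetic--geometric mean inequality is also
applied to an explicit radial solution. What we add is the way these are
combined: the identity \eqref{eq:identity}, and the multiplication of two a
priori bounds mode by mode, which replaces both the frequency splitting and the
explicit solution.

We do not discuss the spatial localization of the fields, or shells with a
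non-circular outer boundary such as those of \cite[Proposition 3.3]{KLSW}.

\paragraph{Notation.} We write points of $\R^2\equiv\C$ as $z=re^{i\theta}$.
The open disk of radius $s$ about $z_0$ is $B_s(z_0)$, and $B_s=B_s(0)$. The
norm of $L^2(U)$ is $\|\cdot\|_U$, and $\|\cdot\|=\|\cdot\|_{\R^2}$. The dot
product on $\C^2$ is bilinear. For a disk $D$ we let $A_D$ be $-1$ in $D$ and
$+1$ outside.

\section{The energy estimate and plasmon waves}

\subsection{The lossy equation and its lossless limit}

Let $\HH$ be the space of complex functions in $H^1_{\rm loc}(\R^2)$ with
gradient in $L^2(\R^2)$, taken modulo constants. It is a Hilbert space with
norm $\|\nabla\varphi\|$, and $C_c^\infty(\R^2)$ is dense in it. Equations are
understood in the sense of distributions; by density they may be tested with
any $\varphi\in\HH$.

\begin{lemma}\label{lem:energy}
  For $G\in L^2(\R^2;\C^2)$ there is a unique $w\in\HH$ with
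  $\nabla\cdot(a_\eta\nabla w)=\nabla\cdot G$. It obeys the following bounds.
  \begin{enumerate}
  \item[(1)] $\eta\|\nabla w\|\le\|G\|$.
  \item[(2)] If $v\in\HH$ solves the lossless equation
    $\nabla\cdot(A\nabla v)=\nabla\cdot G$, then
    $\|\nabla w\|\le2\|\nabla v\|$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We have $\operatorname{Im}\int a_\eta\nabla w\cdot\nabla\bar w
  =\eta\|\nabla w\|^2$, so the Lax--Milgram lemma gives existence, uniqueness
  and (1). In case (2),
  $\nabla\cdot(a_\eta\nabla(w-v))=\nabla\cdot(-i\eta\nabla v)$. Hence
  $\|\nabla(w-v)\|\le\|\nabla v\|$ by (1).
\end{proof}

Since $F$ has mean zero, the trace and Poincar\'e inequalities make $f$ a
bounded functional on $\HH$. There is therefore a \emph{free potential}
$h\in\HH$ with $\Delta h=f$. Lemma~\ref{lem:energy} with $G=\nabla h$ yields
the solution $u_\eta\in\HH$ of \eqref{eq:pde}, which is the one studied in
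\cite{KLSW}.

\subsection{Perfect plasmon waves}

\begin{lemma}\label{lem:wave}
  Let $D$ be a disk, $\sigma$ the inversion in $\del D$, and $p$ a function
  harmonic near $\overline D$. Set $\psi=p$ in $D$ and $\psi=p\circ\sigma$
  outside $D$. Then $\psi\in\HH$, and
  \[
    \|\nabla\psi\|_D=\|\nabla\psi\|_{\R^2\setminus D},\qquad
    \nabla\cdot(A_D\nabla\psi)=0 .
  \]
\end{lemma}

\begin{proof}
  The inversion fixes $\del D$ pointwise, so $\psi$ is continuous. It is
  anticonformal, so it preserves Dirichlet integrals. This proves the first two
  claims. It also shows, for $\varphi\in C_c^\infty(\R^2)$, that
  \[
    \int A_D\nabla\psi\cdot\nabla\varphi
    =\int_D\nabla p\cdot\nabla(\varphi\circ\sigma-\varphi).
  \]
  The right side is zero by Green's formula, since $\varphi\circ\sigma-\varphi$
  is smooth on $\overline D$ and vanishes on $\del D$.
\end{proof}

Following \cite{KLSW}, we call $\psi$ a \emph{perfect plasmon wave} for $D$.
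For integers $k\neq0$ put
\[
  p_k=(r/R)^{|k|}e^{ik\theta},\qquad g_k=(R/r)^{|k|}e^{ik\theta}.
\]
The function $\psi_k$ that equals $p_k$ in $B_R$ and $g_k$ outside is a perfect
plasmon wave for $B_R$. Integration in polar coordinates gives, for all $s>0$,
\begin{equation}\label{eq:norms}
  \|\nabla p_k\|_{B_s}^2=2\pi|k|\Big(\frac sR\Big)^{2|k|},\quad
  \|\nabla g_k\|_{\R^2\setminus B_s}^2=2\pi|k|\Big(\frac Rs\Big)^{2|k|},\quad
  \|\nabla\psi_k\|^2=4\pi|k| .
\end{equation}

\section{Resonance for an arbitrary core}\label{sec:res}

Let $k\ge1$ and test \eqref{eq:pde} with $\psi_{-k}$. We have
$A=A_{B_R}+2\cdot\one_\Sigma$, and the term with $A_{B_R}$ drops out by
Lemma~\ref{lem:wave}. What remains is
\[
  -2\pi qF_k\Big(\frac Rq\Big)^k
  =2\int_\Sigma\nabla u_\eta\cdot\nabla\psi_{-k}
  +i\eta\int_{\R^2}\nabla u_\eta\cdot\nabla\psi_{-k}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:norms},
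\begin{equation}\label{eq:lower}
  2\pi q|F_k|\Big(\frac Rq\Big)^k\le
  \Big(2\|\nabla\psi_{-k}\|_\Sigma+2\eta\sqrt{\pi k}\Big)\|\nabla u_\eta\| .
\end{equation}

\begin{proposition}[No core]\label{prop:nocore}
  If $\Sigma=\emptyset$ and $F\ne0$, then $E_\eta\to\infty$ as $\eta\to0$.
\end{proposition}

\begin{proof}
  As $F$ is real, $F_k\neq0$ for some $k\ge1$. For this $k$, \eqref{eq:lower}
  gives $\|\nabla u_\eta\|\ge c/\eta$ with $c>0$ independent of $\eta$. Thus
  $E_\eta\ge c^2/(2\eta)$.
\end{proof}

\begin{theorem}[Any core, source inside $R^*$]\label{thm:res}
  Let $\Sigma\subset B_1$ be measurable, and put
  \[
    M_k=\frac{|F_k|^2}{k}\Big(\frac{R^3}{q^2}\Big)^k,\qquad k\ge1 .
  \]
  If $(M_k)$ is unbounded, the configuration is resonant. If $M_k\to\infty$,
  then $E_\eta\to\infty$ as $\eta\to0$. For $R<q<R^*$ the latter holds whenever
  $|F_k|$ is bounded below by a negative power of $k$ for large $k$, for
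  instance for $F=\sum_{k\ge1}k^{-2}\cos k\theta$.
\end{theorem}

\begin{proof}
  Given $\eta\in(0,1)$, choose $k\ge1$ with $R^{-k}\le\eta<R^{1-k}$. By
  \eqref{eq:norms},
  $\|\nabla\psi_{-k}\|_\Sigma\le\sqrt{2\pi k}\,R^{-k}\le\eta\sqrt{2\pi k}$. The
  bracket on the right of \eqref{eq:lower} is then at most $5\eta\sqrt{\pi k}$,
  and so
  \[
    E_\eta\ge\frac{2\pi q^2}{25}\,\frac{|F_k|^2}{k\eta}\Big(\frac Rq\Big)^{2k}
    \ge\frac{2\pi q^2}{25R}\,M_k .
  \]
  Every $k\geq1$ occurs (take $\eta=R^{-k}$), and $k\to\infty$ exactly when
  $\eta\to0$. All the claims follow.
\end{proof}

\section{Non-resonance for a circular core}

\begin{theorem}[Circular core, distant source]\label{thm:nonres}
  Let $\Sigma=B_\rho(z_0)$ with $0\in\Sigma\subset B_1$, and let
  $d=\rho-|z_0|$. If $q^2d>R^3$, then every source \eqref{eq:source} is
  non-resonant, and in fact $E_\eta\to0$ as $\eta\to0$.
\end{theorem}

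\begin{proof}
  \emph{Step 1. Reduction to single modes.} The free potential $h$ is harmonic
  in $B_q$, so $h=c_0+\sum_{k\ne0}c_kp_k$ there. The fields $\nabla p_k$ are
  orthogonal in $L^2(B_q)$, and \eqref{eq:norms} gives
  \begin{equation}\label{eq:ck}
    2\pi|k|\,|c_k|^2\le\Big(\frac Rq\Big)^{2|k|}\|\nabla h\|^2 .
  \end{equation}
  Put $w=(1+i\eta)u_\eta-h$. Since $1+i\eta-a_\eta=2\cdot\one_S$, we have
  \[
    \nabla\cdot(a_\eta\nabla w)=\nabla\cdot(2\cdot\one_S\nabla h).
  \]
  Let $w_k\in\HH$ solve the same equation with $\psi_k$ in place of $h$. As
  $\nabla h=\sum c_k\nabla\psi_k$ in $L^2(S)$, Lemma~\ref{lem:energy}(1) shows
  that $w=\sum c_kw_k$ in $\HH$ for each fixed $\eta$. Therefore
  \begin{equation}\label{eq:sum}
    \sqrt{2E_\eta}=\sqrt\eta\,\|\nabla u_\eta\|
    \le\sqrt\eta\,\|\nabla h\|+\sum_{k\ne0}\sqrt\eta\,|c_k|\,\|\nabla w_k\| .
  \end{equation}
  Lemma~\ref{lem:energy}(1) also provides our first bound,
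  \begin{equation}\label{eq:first}
    \eta\|\nabla w_k\|\le2\|\nabla\psi_k\|_{B_R}=2\sqrt{2\pi|k|}.
  \end{equation}

  \medskip
  \noindent\emph{Step 2. An exact lossless solution.} The function $g_k$ is a
  power of $R/\bar z$ or of $R/z$, so it is harmonic on the Riemann sphere
  except at the point $0\in\Sigma$. If $\sigma$ is the inversion in
  $\del\Sigma$, then $g_k\circ\sigma$ is harmonic near $\overline\Sigma$.
  Lemma~\ref{lem:wave} thus gives a perfect plasmon wave $\chi_k$ for $\Sigma$
  that equals $g_k$ outside $\Sigma$.

  The waves $\chi_k$ and $\psi_k$ agree outside $B_R$. Their difference
  $v_k=\chi_k-\psi_k$ satisfies
  \begin{equation}\label{eq:identity}
    A\nabla v_k-2\cdot\one_S\nabla\psi_k
    =A_{B_R}\nabla\psi_k-A_\Sigma\nabla\chi_k .
  \end{equation}
  Indeed, both sides equal $\nabla\chi_k-\nabla\psi_k$ in $\Sigma$, both equal
  $-\nabla\chi_k-\nabla\psi_k$ in $S$, and both vanish outside $B_R$. The right
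  side is divergence free by Lemma~\ref{lem:wave}. Hence $v_k$ solves the
  lossless version of the equation for $w_k$.

  Since $B_d\subset\Sigma$, Lemma~\ref{lem:wave} and \eqref{eq:norms} give
  \[
    \|\nabla\chi_k\|^2=2\|\nabla g_k\|^2_{\R^2\setminus\Sigma}
    \le4\pi|k|\Big(\frac Rd\Big)^{2|k|}.
  \]
  The same bound holds for $\|\nabla\psi_k\|^2$, because $d<R$. Now
  Lemma~\ref{lem:energy}(2) provides our second bound,
  \begin{equation}\label{eq:second}
    \|\nabla w_k\|\le2\|\nabla v_k\|\le8\sqrt{\pi|k|}\,\Big(\frac Rd\Big)^{|k|}.
  \end{equation}

  \medskip
  \noindent\emph{Step 3. The geometric mean.} Multiplying \eqref{eq:first} by
  \eqref{eq:second} and using \eqref{eq:ck}, we obtain
  \[
    \eta\,|c_k|^2\,\|\nabla w_k\|^2
    \le8\sqrt2\,\|\nabla h\|^2\Big(\frac{R^3}{q^2d}\Big)^{|k|}.
  \]
  As $q^2d>R^3$, the series in \eqref{eq:sum} is dominated by a convergent
  geometric series that does not depend on $\eta$. Each of its terms tends to
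  zero as $\eta\to0$, by \eqref{eq:second}. Hence $E_\eta\to0$ by dominated
  convergence.
\end{proof}

\begin{corollary}[Concentric and nearly concentric cores]
  Let $q>R^*$ and $\eps=\frac12(1-R^3/q^2)$. If $\Sigma=B_\rho(z_0)\subset B_1$
  with $|z_0|<\eps$ and $\rho>1-\eps$, then every source \eqref{eq:source} is
  non-resonant. In particular, {\rm(iii)} and {\rm(iv)} hold.
\end{corollary}

\begin{proof}
  Here $d=\rho-|z_0|>1-2\eps=R^3/q^2>0$. Thus $0\in\Sigma$, and
  Theorem~\ref{thm:nonres} applies.
\end{proof}

\noindent\emph{Remark.} The explicit values of $\eps_0$ and $\eps_1$ admitted in
\cite{KLSW} are covered as well. They are required there to satisfy
$(1-\eps_1)^{-2}(\eps_0+R^2/q)<1/R$. This gives $|z_0|+R^2/q<\rho^2/R<\rho$, so
$qd>R^2$ and hence $q^2d>R^3$. In that range even Step~3 is unnecessary:
\eqref{eq:ck} and \eqref{eq:second} already bound $\sum|c_k|\,\|\nabla w_k\|$
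uniformly in $\eta$, and $E_\eta=O(\eta)$.

\end{document}
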